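\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{claim}[theo]{Claim}
\theoremstyle{definition}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\newcommand{\dbar}{\overline{\partial}}
\newcommand{\ii}{\sqrt{-1}\,}
\newcommand{\e}{\varepsilon}
\newcommand{\I}[1]{\mathcal{I}(#1)}
\newcommand{\lla}{\langle\!\langle}
\newcommand{\rra}{\rangle\!\rangle}

\begin{document}

\title[A short proof of the injectivity theorem]
{A short proof of the injectivity theorem\\ with multiplier ideal sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Matsumura's injectivity theorem for semi-positively
curved metrics with arbitrary singularities. We smooth the metric by
convolution and apply the resolvents of the resulting Laplacians to the
representative of least norm of a cohomology class. These forms converge
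strongly, which is enough to run Enoki's argument on the compact manifold
itself. The proof needs no equisingular approximation, no complete K\"ahler
metric on an open subset, and no estimates in the \v{C}ech complex.
\end{abstract}

\maketitle

\section{Introduction}\label{S1}

Koll\'ar's injectivity theorem is an extension of the Kodaira vanishing
theorem to semi-ample line bundles on projective manifolds. Enoki showed that
it holds under a curvature hypothesis alone. Throughout this paper, $X$ is a
connected compact K\"ahler manifold of dimension $n$, and $F$ is a holomorphic
line bundle on $X$.

\begin{theo}[\cite{Eno90}, cf.\ \cite{Kol86}]\label{Eno}
If $F$ has a smooth metric with semi-positive curvature, then multiplication
by a non-zero section of $F^m$, $m>0$, maps $H^q(X,K_X\otimes F)$ injectively
into $H^q(X,K_X\otimes F^{m+1})$ for every $q$.
\end{theo}

Matsumura removed the smoothness assumption, with no restriction on the
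singularities. Our aim is a simpler proof of his theorem.

\begin{theo}[{\cite[Theorem 1.3]{Mat18}}]\label{main}
Let $h$ be a singular metric on $F$ with semi-positive curvature, and let $s$
be a non-zero holomorphic section of $F^m$, $m>0$, such that
$\sup_X|s|_{h^m}<\infty$. Then
\[
\Phi_s\colon H^q(X,K_X\otimes F\otimes\I{h})\xrightarrow{\ \otimes s\ }
H^q(X,K_X\otimes F^{m+1}\otimes\I{h^{m+1}})
\]
is well defined and injective for every $q$.
\end{theo}

The proof in \cite{Mat18} uses the equisingular approximation of \cite{DPS01}.
The approximating metrics still have poles, so harmonic forms are taken on a
Zariski open set with a complete K\"ahler metric. One must then solve a family
of $\dbar$-equations with uniform bounds, which is done in the \v{C}ech complex.
The generalizations in \cite{GM17} and \cite{FM21} develop this method. A second
route goes through the extension theorems of Cao--Demailly--Matsumura
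\cite{CDM17} and Zhou--Zhu \cite{ZZ22}, and uses twisted $L^2$-estimates on
complements of analytic sets. More recently, Qing--Zhou \cite{QZ26} developed a
theory of harmonic forms for the singular metric itself, with an injectivity
theorem among its results. It builds on the hard Lefschetz theorems of
\cite{DPS01} and \cite{Wu21}. (For \cite{QZ26} we rely on the account in
\cite[Section 3]{Wat26}.)

We use metrics $h_k\nearrow h$ that are smooth on all of $X$. This raises two
difficulties. The metrics $h_k$ do not see $\I{h}$, so harmonic projection may
kill a non-zero class. Moreover, the negative part of their curvature tends to
zero only almost everywhere.

Both difficulties are resolved by one choice. Let $u$ be the representative of
least $h$-norm of a given class. With $\Box_k$ the Laplacian of $h_k$, we replace
the harmonic projection of $u$ by
\[
u_k:=(1+\Box_k)^{-1}u .
\]
Then $u-u_k$ has a primitive whose norm is automatically bounded, and the
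minimality of $u$ forces $u-u_k$ and $\dbar^*_ku_k$ to tend to zero in norm.
The curvature error now disappears by dominated convergence, and Enoki's
computation gives $\|\dbar_k^*(su_k)\|_k\to0$. If $su=\dbar v$, one integration
by parts against the fixed form $v$ yields $su=0$.

Several ingredients come from earlier work. The curvature computation is
Enoki's, and the idea of pairing an almost coclosed form with a primitive is
Matsumura's. Representatives of least norm appear in \cite{QZ26} and in the work
of Chen--Shao--Wang--Zhou \cite{CSWZ26} on the growth of cohomology. The latter
also approximates them locally, in graph norm, using smooth weights. Our
convergence argument is a form of monotone convergence for quadratic forms
(cf.\ \cite{Sim78}), and solving $\dbar$ up to an error term is a device of
Demailly (cf.\ \cite{CDM17}). The contribution here is the observation that the
global forms $u_k$ make smooth approximation sufficient for
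Theorem \ref{main}.

Section \ref{S2} collects the tools, and Section \ref{S3} proves
Theorem \ref{main}. Section \ref{S4} derives two further known theorems by the
same argument. The smoothing lemma that we use is a weak form of a theorem of
Demailly, and Section \ref{S5} gives an elementary proof of it. Thus, apart
from basic facts on plurisubharmonic functions and Hilbert spaces, we quote
only the $L^2$ Dolbeault isomorphism, the finiteness of coherent cohomology,
and classical Hodge theory on a compact manifold.

\section{Preliminaries}\label{S2}

We fix a K\"ahler form $\omega$ on $X$. Norms of forms are taken with respect to
$\omega$, and integrals with respect to $\omega^n/n!$.

\subsection{Singular metrics and their smoothing}

A singular metric $h$ on $F$ is given in local frames by $h=e^{-\varphi}$ with
$\varphi\in L^1_{\rm loc}$. Its curvature is the current
$\ii\Theta_h=\ii\partial\dbar\varphi$. When this current is semi-positive, we
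take $\varphi$ to be plurisubharmonic (psh). The multiplier ideal sheaf $\I{h}$
consists of the holomorphic germs $f$ for which $|f|^2e^{-\varphi}$ is locally
integrable.

\begin{lemm}[cf.\ \cite{Dem82}, \cite{Dem94}]\label{reg}
If $\ii\Theta_h\geq0$, then there are smooth metrics $h_1\leq h_2\leq\cdots$ on
$F$ converging pointwise to $h$, continuous functions $\lambda_k$ on $X$, and a
constant $C$ such that
\[
\ii\Theta_{h_k}\geq-\lambda_k\omega,\qquad 0\leq\lambda_k\leq C,\qquad
\lambda_k\to0\ \text{ almost everywhere}.
\]
\end{lemm}

The proof is in Section \ref{S5}.

\subsection{$L^2$ Dolbeault cohomology}

Assume that $\ii\Theta_h\geq0$. The sheaf $\I{h}$ is coherent \cite{Nad90}. By
H\"ormander's estimate on balls, the sheaves of $F$-valued $(n,\bullet)$-forms $f$
with $|f|_h,|\dbar f|_h\in L^2_{\rm loc}$ form a fine resolution of
$K_X\otimes F\otimes\I{h}$ (see \cite[proof of Theorem 5.11]{Dem12}). Here
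$\dbar$ is taken in the sense of distributions. Let $D^q$ be the space of global
$(n,q)$-forms of this kind, and let $Z^q\subset D^q$ be the kernel of $\dbar$.
Then
\begin{equation}\label{dol}
H^q(X,K_X\otimes F\otimes\I{h})\cong Z^q/\dbar D^{q-1},
\end{equation}
and this space is finite dimensional by the Cartan--Serre theorem. The
following consequence is standard (cf.\ \cite[Section 2.3]{CSWZ26}).

\begin{lemm}\label{min}
Every class in \eqref{dol} has a representative of least $L^2$-norm with
respect to $h$.
\end{lemm}

\begin{proof}
With the graph norms, $D^{q-1}$ and $Z^q$ are Hilbert spaces. Choose a finite
dimensional complement $E$ of $\dbar D^{q-1}$ in $Z^q$. The map
$(w,e)\mapsto\dbar w+e$ is a continuous bijection from
$(D^{q-1}/Z^{q-1})\oplus E$ to $Z^q$, hence a homeomorphism. So $\dbar D^{q-1}$ is
closed, and each class is a closed affine subspace of $Z^q$.
\end{proof}

\subsection{Hodge theory for smooth metrics}\label{S2-3}

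Let $g$ be a smooth metric on $F$, and let $W^r$ denote the Sobolev space of
order $r$. The Laplacian $\Box=\dbar\,\dbar^*+\dbar^*\dbar$ is elliptic,
non-negative, and commutes with $\dbar$. Hence $1+\Box\colon W^2\to L^2$ is
bijective, and its inverse preserves $\dbar$-closed forms.

For a $\dbar$-closed $(n,q)$-form $f\in W^1$, the Bochner--Kodaira--Nakano
identity reads
\begin{equation}\label{BKN}
\|\dbar^*f\|^2=\|D'^*f\|^2+\int_X\langle\ii\Theta_g\Lambda f,f\rangle ,
\end{equation}
where $D'^*=-*\dbar\,*$ and $\Lambda$ is the adjoint of $\omega\wedge\bullet$
(see \cite[Chapter VII]{Dem-book}; the identity passes from smooth forms to
$W^1$ by density). For $(n,q)$-forms we have $\omega\wedge\Lambda f=qf$, and
$\langle\theta\Lambda f,f\rangle\geq0$ for every $(1,1)$-form $\theta\geq0$.
The next lemma is Enoki's computation with an error term.

\begin{lemm}\label{enoki}
Let $\lambda\geq0$ be a continuous function with
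$\ii\Theta_g\geq-\lambda\omega$, and let $f\in W^1$ be a $\dbar$-closed
$F$-valued $(n,q)$-form. Put
\[
\delta:=\|\dbar^*f\|_g^2+q\int_X\lambda|f|_g^2 .
\]
Then $\|D'^*f\|_g^2\leq\delta$. Moreover, for every $s\in H^0(X,F^m)$ with
$|s|_{g^m}\leq1$,
\[
\|\dbar^*(sf)\|^2_{g^{m+1}}\leq(m+1)\,\delta .
\]
\end{lemm}

\begin{proof}
The function $Q:=\langle(\ii\Theta_g+\lambda\omega)\Lambda f,f\rangle_g$ is
non-negative, and \eqref{BKN} says that $\delta=\|D'^*f\|_g^2+\int_XQ$. This
gives the first assertion. Since $s$ is holomorphic, $\dbar(sf)=0$ and
$D'^*(sf)=sD'^*f$. We also have
\begin{equation}\label{upper}
\ii\Theta_{g^{m+1}}\leq(m+1)(\ii\Theta_g+\lambda\omega).
\end{equation}
So \eqref{BKN}, applied to $sf$, gives
\[
\|\dbar^*(sf)\|^2_{g^{m+1}}
\leq\int_X|s|^2_{g^m}\big(|D'^*f|_g^2+(m+1)Q\big)\leq(m+1)\,\delta.\qedhere
\]
\end{proof}

\section{Proof of the main result}\label{S3}

\begin{proof}[Proof of Theorem \ref{main}]
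Rescale $s$ so that $|s|_{h^m}\leq1$. Then $f\mapsto sf$ is a morphism between
the $L^2$ resolutions for $h$ and $h^{m+1}$. So $\Phi_s$ is well defined, and
under \eqref{dol} it is given by this map. The case $q=0$ is clear, so let
$1\leq q\leq n$.

\begin{step}[The approximating forms]\label{St1}
Take $h_k$ and $\lambda_k$ from Lemma \ref{reg}. A subscript $k$ refers to $h_k$
on $F$-valued forms and to $h_k^{m+1}$ on $F^{m+1}$-valued forms. Norms without
a subscript refer to $h$ and $h^{m+1}$. By monotone convergence,
$\|f\|_k\nearrow\|f\|$ for every measurable form $f$.

Let $u$ be the representative of least norm of a class in
$H^q(X,K_X\otimes F\otimes\I{h})$. Define
\[
u_k:=(1+\Box_k)^{-1}u\in W^2,\qquad w_k:=\dbar_k^*u_k\in W^1 .
\]
Since $\dbar u=0$, we have $\dbar u_k=0$, and therefore $u=u_k+\dbar w_k$.
Expanding the norm and using $\lla u_k,\dbar w_k\rra_k=\|w_k\|_k^2$, we get
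\begin{equation}\label{energy}
\|u_k\|_k^2+2\|w_k\|_k^2+\|u-u_k\|_k^2=\|u\|_k^2\leq\|u\|^2 .
\end{equation}
\end{step}

\begin{step}[Strong convergence]\label{St2}
We show that, after passing to a subsequence,
\begin{equation}\label{strong}
\|w_k\|_k\to0\quad\text{and}\quad\|u-u_k\|_k\to0 .
\end{equation}
The smooth metrics $h_j$ all define the same topological space $L^2$. By
\eqref{energy}, the sequences $u_k$ and $w_k$ are bounded in it, so we may assume
that they converge weakly to forms $u_\infty$ and $w_\infty$. Then
$u=u_\infty+\dbar w_\infty$ in the sense of distributions. For each fixed $j$,
\[
\|u_\infty\|_j\leq\liminf_k\|u_k\|_j\leq\liminf_k\|u_k\|_k .
\]
Letting $j\to\infty$ gives $\|u_\infty\|\leq\liminf_k\|u_k\|_k\leq\|u\|$. In the
same way, $\|w_\infty\|\leq\|u\|$. Thus $w_\infty\in D^{q-1}$, and $u_\infty$
represents the same class as $u$. By the minimality of $u$,
\[
\|u\|\leq\|u_\infty\|\leq\liminf_k\|u_k\|_k .
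\]
Comparing this with \eqref{energy} proves \eqref{strong}.
\end{step}

\begin{step}[The curvature error]\label{St3}
Since $\lambda_k\leq C$ and $h_k\leq h$,
\[
\int_X\lambda_k|u_k|_{h_k}^2\leq2\int_X\lambda_k|u|_h^2+2C\|u-u_k\|_k^2 .
\]
The right hand side tends to zero, by dominated convergence and
\eqref{strong}. As $\dbar_k^*u_k=w_k$, we obtain
\begin{equation}\label{delta}
\delta_k:=\|\dbar_k^*u_k\|_k^2+q\int_X\lambda_k|u_k|_{h_k}^2\longrightarrow0 .
\end{equation}
\end{step}

\begin{step}[Conclusion]\label{St4}
Suppose that $\Phi_s$ kills the class of $u$. Then $su=\dbar v$ for some $v$ with
$\|v\|<\infty$. Since $su_k\in W^1$ and $X$ is compact, we may integrate by
parts:
\[
\|su\|_k^2=\lla su,s(u-u_k)\rra_k+\lla v,\dbar_k^*(su_k)\rra_k .
\]
We have $|s|_{h_k^m}\leq|s|_{h^m}\leq1$, so Lemma \ref{enoki} applies to $u_k$ and
gives
\[
\|su\|_k^2\leq\|u\|\,\|u-u_k\|_k+\|v\|\sqrt{(m+1)\delta_k}.
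\]
The left hand side increases to $\|su\|^2$, and the right hand side tends to
zero by \eqref{strong} and \eqref{delta}. Hence $su=0$. The zero set of $s$ has
measure zero, so $u=0$.\qedhere
\end{step}
\end{proof}

\section{Applications}\label{S4}

This section is not needed for Theorem \ref{main}. It shows that the same
argument gives two other known results. The first allows $s$ to be a section of
a second line bundle. It contains \cite[Theorem A]{FM21}; see also \cite{GM17}
and \cite{ZZ22}.

\begin{theo}
Let $h$ and $h_L$ be singular metrics on line bundles $F$ and $L$ such that
$N\ii\Theta_h\geq\ii\Theta_{h_L}\geq0$ for some integer $N>0$. Let $s$ be a
non-zero section of $L$ with $\sup_X|s|_{h_L}<\infty$. Then, for every $q$,
multiplication by $s$ maps $H^q(X,K_X\otimes F\otimes\I{h})$ injectively into
$H^q(X,K_X\otimes F\otimes L\otimes\I{hh_L})$.
\end{theo}

\begin{proof}
Apply Lemma \ref{reg} to $h^Nh_L^{-1}$ and to $h_L$. Call the resulting metrics
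$a_k$ and $b_k$, and let $\lambda_k$ be the sum of the two error functions. The
smooth metrics $h_k:=(a_kb_k)^{1/N}$ increase to $h$ almost everywhere. They
satisfy $\ii\Theta_{h_k}\geq-\lambda_k\omega$ and
\[
\ii\Theta_{h_kb_k}=(N+1)\ii\Theta_{h_k}-\ii\Theta_{a_k}
\leq(N+1)(\ii\Theta_{h_k}+\lambda_k\omega).
\]
Use this in place of \eqref{upper}. Then the proofs of Lemma \ref{enoki} and
Theorem \ref{main} apply with $h_kb_k$, $hh_L$, $N+1$ in place of $h_k^{m+1}$,
$h^{m+1}$, $m+1$.
\end{proof}

The second is the hard Lefschetz theorem of Demailly--Peternell--Schneider.

\begin{theo}[\cite{DPS01}]
If $\ii\Theta_h\geq0$, then the wedge product with $\omega^q$ maps
$H^0(X,\Omega_X^{n-q}\otimes F\otimes\I{h})$ onto
$H^q(X,K_X\otimes F\otimes\I{h})$.
\end{theo}

\begin{proof}
We may assume $q\geq1$. Steps \ref{St1}--\ref{St3} do not involve $s$. In their
notation, $*u_k\to*u$ in $L^2$, and Lemma \ref{enoki} gives
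$\|\dbar(*u_k)\|_k^2\leq\delta_k\to0$. So $*u$ is a holomorphic $(n-q,0)$-form
with finite $h$-norm, and $u$ is a constant multiple of $\omega^q\wedge*u$.
\end{proof}

\section{Smoothing by convolution}\label{S5}

We prove Lemma \ref{reg} by gluing local convolutions. The comparison of
different charts is in the spirit of \cite{BK07}, and the gluing formula is of
the type used in \cite[Section 3]{Dem92}.

Cover $X$ by finitely many open sets $U_j$, each relatively compact in a
coordinate ball on which $h=e^{-\varphi_j}$ with $\varphi_j$ psh. Let
$\rho_\e(z)=\e^{-2n}\rho(z/\e)$ be a standard radial mollifier supported in
$\{|z|\leq\e\}$, where $\e=1/k$ and $k$ is large. Near $\overline{U}_j$, the
functions $\varphi_{j,\e}:=\varphi_j*\rho_\e$ are smooth and psh, and they
decrease to $\varphi_j$ as $\e\searrow0$. They define smooth local metrics
$h_{j,\e}:=e^{-\varphi_{j,\e}}$ on $F$ with semi-positive curvature.

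\begin{claim}\label{comp}
On $U_j\cap U_l$, the functions $\log(h_{j,\e}/h_{l,\e})$ are uniformly bounded.
They and their differentials tend to zero almost everywhere.
\end{claim}

\begin{proof}
Almost everywhere we have
\[
\log(h_{j,\e}/h_{l,\e})=(\varphi_{l,\e}-\varphi_l)-(\varphi_{j,\e}-\varphi_j).
\]
A psh function and its gradient are locally integrable, and mollifications
converge at Lebesgue points. This proves the second assertion.

For the first, note that $\varphi_j-\varphi_l$ is smooth near
$\overline{U}_j\cap\overline{U}_l$. So it suffices to bound
$\varphi_{j,\e}-\varphi_{l,\e}$. For $x\in\overline{U}_j$, let $M_j(x,r)$ be the
supremum of $\varphi_j$ on the coordinate ball $B_j(x,r)$. It is convex and
increasing in $\log r$, and for each fixed small $r$ it is bounded in $x$. Its
slope in $\log r$ is therefore uniformly bounded for small $r$. Thus, for fixed
$A>1$,
\begin{equation}\label{double}
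M_j(x,A\e)=M_j(x,\e)+O(1),
\end{equation}
uniformly in $x$ and $\e$. Coordinate changes are bi-Lipschitz near
$\overline{U}_j\cap\overline{U}_l$, so \eqref{double} implies
$M_j(x,\e)=M_l(x,\e)+O(1)$ there.

It remains to show that $\varphi_{j,\e}(x)=M_j(x,\e)+O(1)$. The function
$\psi:=\varphi_j-M_j(x,3\e)$ is non-positive on $B_j(x,3\e)$. For
$y\in B_j(x,\e)$ we have $B_j(x,\e)\subset B_j(y,2\e)\subset B_j(x,3\e)$, so the
sub-mean value inequality gives
\[
\psi(y)\leq\frac{1}{{\rm vol}\,B_j(y,2\e)}\int_{B_j(y,2\e)}\psi
\leq c\,(\psi*\rho_\e)(x)\leq0 .
\]
Here the integral is Euclidean, and $c>0$ depends only on $\rho$ and $n$. Take
the supremum over $y$ and use \eqref{double}. This shows that
$(\psi*\rho_\e)(x)=\varphi_{j,\e}(x)-M_j(x,3\e)$ is $O(1)$, as required.
\end{proof}

\begin{proof}[Proof of Lemma \ref{reg}]
Choose real functions $\chi_j\in C_c^\infty(U_j)$ with $\sum_j\chi_j^2=1$, and
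glue the dual metrics:
\[
h_\e^{-1}:=\sum_j\chi_j^2\,h_{j,\e}^{-1}.
\]
The metrics $h_\e$ are smooth on $X$ and increase to $h$. On $U_j$, put
$f_j:=\log(h_\e/h_{j,\e})$, so that
$e^{-f_j}=\sum_l\chi_l^2\,h_{j,\e}/h_{l,\e}$. By Claim \ref{comp}, the $f_j$ are
uniformly bounded, and $f_j\to0$ and $df_j\to0$ almost everywhere. Furthermore,
\[
\ii\partial\dbar f_j=\ii\Theta_{h_{j,\e}}-\ii\Theta_{h_\e}\geq-\ii\Theta_{h_\e}.
\]
Apply $\ii\partial\dbar$ to the identity $\sum_j\chi_j^2e^{f_j}=1$ and complete
the square. With $\alpha_j:=2\partial\chi_j+\chi_j\partial f_j$, the result is
\[
\ii\Theta_{h_\e}\geq R_\e:=\ii\sum_je^{f_j}\big(\partial\dbar(\chi_j^2)
-4\,\partial\chi_j\wedge\dbar\chi_j+\alpha_j\wedge\overline{\alpha}_j\big).
\]
Since $\ii\alpha_j\wedge\overline{\alpha}_j\geq0$ and the $f_j$ are uniformly
bounded, $R_\e\geq-C\omega$ with $C$ independent of $\e$. Almost everywhere we have
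$\alpha_j\to2\partial\chi_j$, and hence
$R_\e\to\ii\partial\dbar\sum_j\chi_j^2=0$. The lemma follows on taking the
metrics $h_\e$ with $\e=1/k$, and letting $\lambda_k$ be the negative part of the
least eigenvalue of $R_{1/k}$ with respect to $\omega$.
\end{proof}

\end{document}
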